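\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bstar}{\beta^*}
\newcommand{\cO}{\mathcal{O}}

\title{Independent Payoff-Gradient Learning in Auctions:\\ Synchronization and Its Failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bidders who each move their own bid function along their own interim-payoff gradient. When all bidders share one strategy, this dynamics is known to converge to the Bayes--Nash equilibrium. Whether convergence survives different initial strategies, learning rates, or noise was left open. We show that it can fail completely. In the two-bidder first-price auction with any smooth positive value density, learning rates that differ by an arbitrarily small, exponentially vanishing amount can lead from a common initial strategy to a limit in which every bid is arbitrarily close to zero. Arbitrarily small vanishing gradient errors can do the same from the equilibrium itself. Exactly equal learning rates give the opposite conclusion. For any number of bidders in first-price and rank-based auctions, the strategies of a classical solution become identical above a front that descends through the types, and they approach the equilibrium at the order of the self-play rate. An uncoupled grid algorithm attains this order without regularity of the strategies. It does so from every feasible profile for two bidders, and under explicit conditions for more bidders. On a fixed fine grid it also tolerates independent unbiased noise.
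\end{abstract}

\section{Introduction}

Gradient methods find equilibria of auction games reliably in experiments \citep{npga,asym}, although the first-price auction is not monotone and violates the Minty condition \citep{beyond}. \citet{bhh} recently explained this for symmetric self-play. If all bidders share one strategy and each type follows its marginal payoff, the uniform distance to the equilibrium decreases to zero.

Competing bidders do not share a strategy. They start from different bids, choose their own learning rates, and estimate gradients from their own data. \citet{bhh} name learning under these three sources of asymmetry as their main open question. The answer determines whether their theorem describes a market or only a method of computation.

We show that the sources behave very differently. Differences in initial strategies are removed by the dynamics. Differences in learning rates, however small, can prevent convergence to the equilibrium and eliminate almost all revenue.

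\paragraph{A motivating example: two bidders with uniform values.}
Let $G_i(t,b)$ be the distribution function of the bid of bidder $i$ at time $t$, with density $g_i$. The type of bidder $1$ who bids $b$ has value $G_1$ and marginal payoff $(G_1-b)g_2-G_2$. If every type moves at this velocity, then
\[
\partial_tG_1=-(G_1-b)\,g_1g_2+G_2\,g_1,\qquad
\partial_tG_2=-(G_2-b)\,g_1g_2+G_1\,g_2 .
\]
The difference $d=G_1-G_2$ therefore solves
\[
\partial_td-G_2\,\partial_bd=-g_2(1+g_1)\,d .
\]
Asymmetry travels toward low bids, and it is zero above the highest bid. Every positive bid level is thus cleared of it in finite time.

Small asymmetry is not harmless, however. The only term that raises bids contains the product $g_1g_2$. Two bid distributions can be uniformly close while their densities alternate, so that this product is small. Each bidder then sees little competition near her own bids and has no local reason to raise them.

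\paragraph{Results.}
We consider auctions with independent, identically distributed values in which the allocation depends on the rank of the bid and winners pay their bids. Learning rates may depend on the type, the bid, and time.
\begin{enumerate}
\item \emph{Synchronization.} With a common learning rate, the strategies in any classical solution coincide exactly above an explicit front that tends to the lowest type. In first-price auctions the distance to the equilibrium decays exponentially for $n=2$ and like $t^{-1/(n-2)}$ for $n\ge3$ (Theorem~\ref{thm:sync}).
\item \emph{Failure.} For two bidders and every $\eta>0$, there are smooth learning rates within $\eta\,\e^{-\nu t}$ of one under which a global smooth solution converges to bids that are as low as we wish. Vanishing gradient errors have the same effect, even from the equilibrium (Theorem~\ref{thm:failure}).
\item \emph{Computation.} An uncoupled algorithm on a bid grid synchronizes and converges from nonsmooth data, with time bounds that do not depend on the grid. It also converges almost surely, up to its discretization error, under unbiased noise (Theorems~\ref{thm:grid} and~\ref{thm:noise}).
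\end{enumerate}

\paragraph{Method: fronts and oscillations.}
The comparison principle for self-play does not apply to the coupled system. We first show that the system collapses to the self-play equation above a moving front. For classical solutions this is a domain-of-dependence argument. On the grid it follows from a one-sided maximum principle, which compares one bidder's distribution function with the geometric mean of those of her rivals. Above the front we use the shifted-equilibrium barriers of \citet{bhh}.

For the failure theorem we superimpose a fast wave on a common strategy. The two densities oscillate in opposite phase with a constant product. A local correction then turns this approximate solution into an exact solution with nearly equal rates.

\paragraph{Scope.}
Theorem~\ref{thm:sync} applies as long as the solution is classical, and classical solutions can break down already in self-play. The grid theorems need no regularity. For $n\ge3$ they need order conditions on the learning rate and the prior, and the condition on the prior can be traded for small initial asymmetry in Theorem~\ref{thm:grid}. The learning rates in Theorem~\ref{thm:failure} vary with type and time. We do not settle the case of unequal constant rates or of unequal priors.

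\paragraph{Related work.}
The closest results are those of \citet{bhh} and \citet{bh}, both restricted to self-play. \citet{fujimoto} expect synchronization in a parametric model and analyze the synchronized dynamics. \citet{feng} prove convergence of mean-based learners for uniform values after an exploration phase. \citet{ab} prove uniqueness results for coarse correlated equilibria, which under weakly increasing strategies require concave priors. \citet{burg} give numerical evidence, through linear programs, that time averages of gradient ascent on mixed bids approach the equilibrium, and \citet{azl} treat complete information. \citet{kss} use bid distributions as the state of a learner, as our algorithm does. They take gradients with respect to the distribution, which gives a different dynamics, and they study regret. Low bids under Q-learning were observed by \citet{bs}.

Several of our tools are classical. Products of oscillating functions are the subject of compensated compactness \citep{tartar}, and large oscillations along linearly degenerate fields were studied by \citet{serre}. Realizing a modified average equation by adding fast waves is the idea of convex integration \citep{ds}. The grid barriers follow the pattern of \citet{barles}, and the treatment of noise follows the ODE method \citep{benaim}.

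\section{Independent learning in rank-based auctions}\label{sec:model}

\subsection{The payoff field}

There are $n\ge2$ bidders. Their types $q$ are independent and uniform on $[0,1]$, and type $q$ has value $v(q)$. The bidder with the $j$th highest bid receives the quantity $w_j$ and pays her bid per unit. A strategy $\beta_i:[0,1]\to\mathbb R$ is \emph{feasible} if it is weakly increasing and $0\le\beta_i\le v$. Its bid distribution $G_i(b)=\Pr[\beta_i(q)\le b]$ then satisfies $G_i\ge F$, where $F=v^{-1}$ is the value distribution.

For $G\in[0,1]^n$, let $A_i(G)$ be the expected quantity of bidder $i$ when each rival $j$ outbids her independently with probability $1-G_j$. Put $K_{ij}=\partial A_i/\partial G_j$. Without ties, type $q$ earns $(v(q)-b)A_i(G(b))$ from the bid $b$. If the bids have positive densities $g_j$, the type that bids $b$ is $G_i(b)$, and its marginal payoff is
\begin{equation}\label{eq:field}
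D_i=-A_i(G)+\bigl(v(G_i)-b\bigr)\sum_{j\ne i}K_{ij}(G)\,g_j .
\end{equation}

\subsection{Assumptions}

The following assumption holds throughout.

\begin{assumption}
The function $v$ is in $C^2[0,1]$, with $v(0)=0$, $v(1)=1$ and $v'>0$. The quantities satisfy $1=w_1>w_2\ge\dots\ge w_n=0$.
\end{assumption}

The case $w_2=0$ is the first-price auction or, after reflection, Bertrand competition with private costs. The other cases are generalized first-price auctions whose two best slots differ. Put $v_+=\max v'$, $p=n-\max\{j:w_j>0\}$, $a_0=w_{n-p}$, and $A(q)=A_1(q,\dots,q)$. Then
\begin{equation}\label{eq:facts}
0\le K_{ij}G_j\le A_i,\qquad A(q)\ge a_0q^p,\qquad A'(q)=(n-1)K_{12}(q,\dots,q)>0\quad(q>0).
\end{equation}
The first bound holds because $A_i$ is nonnegative, affine and weakly increasing in $G_j$. The second holds because beating $p$ given rivals secures at least $a_0$. The third follows from $K_{12}(q,\dots,q)\ge(w_1-w_2)q^{n-2}$. The symmetric equilibrium \citep[Theorem~2]{bhh} is
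\begin{equation}\label{eq:rest}
\bstar(q)=\frac1{A(q)}\int_0^qvA',\qquad\text{so that}\qquad A\,(\bstar)'=A'\,(v-\bstar).
\end{equation}
On $(0,1]$ we have $\bstar<v$ and $(\bstar)'>0$.

\subsection{Learning dynamics}

A \emph{learning rate} is a continuous function $\varphi(t,q,b)\ge\varphi_->0$ on $[0,\infty)\times[0,1]^2$ that is Lipschitz in $q$, uniformly on bounded time intervals. A time-independent rate is the reciprocal of a typewise metric in the sense of \citet{bhh}. Independent payoff-gradient learning is the system
\begin{equation}\label{eq:IG}
\partial_t\beta_i(t,q)=\varphi_i(t,q,\beta_i)\,D_i\big|_{b=\beta_i(t,q)},\qquad\text{equivalently}\qquad
\partial_tG_i=-g_i\,\varphi_iD_i .\tag{IG}
\end{equation}
A \emph{classical solution} on $[0,T)$, with $T\le\infty$, consists of feasible strategies $\beta_i\in C^1([0,T)\times[0,1])$ that satisfy \eqref{eq:IG}, have $\partial_q\beta_i>0$, and share their highest bid $\bar b(t)=\beta_i(t,1)$. The last condition makes \eqref{eq:field} continuous on the range of bids.

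\subsection{Two obstructions}

In self-play the uniform distance to $\bstar$ never increases. Independent learners can leave a small uniform neighborhood of $\bstar$ and lose all revenue, even with equal rates.

\begin{proposition}[Collapse]\label{prop:collapse}
Consider two bidders with uniform values and $\varphi_1=\varphi_2=1$. For every $\varepsilon>0$ there are feasible step strategies $\beta_i(t,\cdot)$, $0\le t<\frac12$, with $\|\beta_i(0,\cdot)-\bstar\|_\infty\le\varepsilon$ and the following properties. The payoff of every type is differentiable at its bid, the bid moves with this derivative, and $\|\beta_i(t,\cdot)\|_\infty\le\frac12-t$.
\end{proposition}

With more than two bidders, some restriction on the initial profile is unavoidable.

\begin{proposition}[An excluded bidder]\label{prop:excluded}
Consider the first-price auction with $n\ge3$ and uniform values. At the profile $\beta_n=0$, $\beta_i(q)=\frac{n-2}{n-1}q$ for $i<n$, the marginal payoff of every type $q<1$ is zero. The profile is not an equilibrium.
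\end{proposition}

Appendix~\ref{app:model} proves both propositions.

\section{Synchronization and convergence}\label{sec:sync}

Put $\theta=36n^2v_+$. For $c>0$, let $r$ solve
\begin{equation}\label{eq:front}
\dot r=-c\,r^p,\qquad r(0)=2+\theta .
\end{equation}
Then $r$ decays exponentially if $p=1$, and like $t^{-1/(p-1)}$ if $p>1$.

\begin{theorem}[Common learning rates]\label{thm:sync}
Let $\varphi_1=\dots=\varphi_n=\varphi$ and $c=\frac14\varphi_-a_0(v_++\theta)^{-p}$. Every classical solution on $[0,T)$ satisfies, for all $t<T$:
\begin{enumerate}
\item[(i)] \emph{Synchronization.} $\beta_1(t,q)=\dots=\beta_n(t,q)$ for every type $q\ge r(t)/\theta$.
\item[(ii)] \emph{Convergence.} $\max_i\|\beta_i(t,\cdot)-\bstar\|_\infty\le r(t)$.
\end{enumerate}
\end{theorem}

Each positive type thus enters self-play after a finite time that does not depend on the initial strategies. The orders in (ii) are those that \citet{bhh} prove optimal for self-play. The bounds involve $\varphi$ only through $\varphi_-$, so the common rate may oscillate arbitrarily fast.

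\paragraph{Proof outline.}
The difference of two bid distributions solves a linear transport equation. Its characteristics can move toward higher bids, but never toward higher types. At the edge of the synchronized region the densities agree, and there the quantity $b+\theta G_1$ falls along every characteristic at a definite speed. Appendix~\ref{app:sync} gives the proof.

\section{The limit need not be the equilibrium}\label{sec:failure}

Equality of the rates in Theorem~\ref{thm:sync} cannot be relaxed to uniform closeness, even if the discrepancy vanishes over time.

\begin{theorem}[Failure of independent learning]\label{thm:failure}
Consider the two-bidder first-price auction with $v\in C^\infty[0,1]$, and put $\nu=4/v'(0)$. For every $\varepsilon>0$ there is a smooth feasible strategy $\beta_\infty\le\varepsilon$ for which the following statements hold for every $\eta\in(0,1)$.
\begin{enumerate}
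\item[(a)] \emph{Learning rates.} There are smooth rates $\varphi_1(t,q),\varphi_2(t,q)$ with
\[
|\varphi_i(t,q)-1|\le\eta\,\e^{-\nu t},
\]
and a $C^\infty$ classical solution of \eqref{eq:IG} on $[0,\infty)$ with $\beta_1(0,\cdot)=\beta_2(0,\cdot)$, such that both strategies converge uniformly to $\beta_\infty$.
\item[(b)] \emph{Gradient errors.} There are smooth errors $\xi_i(t,q)$ with $|\xi_i|\le\eta$ that decay exponentially, uniformly in $q$, and a $C^\infty$ classical solution of $\partial_t\beta_i=D_i+\xi_i$ on $[0,\infty)$ with $\beta_1(0,\cdot)=\beta_2(0,\cdot)=\bstar$, such that both strategies converge uniformly to $\beta_\infty$.
\end{enumerate}
\end{theorem}

In (a), every type moves in the direction of its exact marginal payoff at all times, and no bids are pooled. The limit is efficient and symmetric, yet the seller earns at most $\varepsilon$. Part (b) contrasts with self-play, where errors of size $\eta$ displace the two-bidder grid iterates by only $O(\eta)$ \citep[Theorem~3]{bhh}.

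The limits in the proof solve $q\beta_\infty'=\vartheta(q)(v-\beta_\infty)$ with $0<\vartheta\le1$. The choice $\vartheta=1$ gives \eqref{eq:rest}, so $\vartheta$ is the fraction of the competition that the gradients detect. Since $\vartheta$ can be varied continuously, every positive revenue below the equilibrium revenue occurs as a limit.

\paragraph{Proof idea.}
We split a common density $\bar g$ into two densities proportional to $\e^{\pm m\cos\Theta}$, with a fast phase $\Theta$. Both have local mean $\bar g$, and their product is $\vartheta\bar g^2$ with $\vartheta<1$. This wave solves \eqref{eq:IG} up to an error of the order of its wavelength, which we let tend to zero. That gives (b). For (a), the error must be a small multiple of $D_i$, so it must vanish where $D_i$ does. A slow upward drift keeps the zero sets of $D_1$ and $D_2$ apart. Near each of them we adjust the other bidder's density to remove the error. Appendix~\ref{app:failure} gives the proof.

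\section{Learning on a grid}\label{sec:grid}

This section drops the regularity of the strategies. The bidders use a common rate $\varphi(q,b)$ that is positive and Lipschitz on $[0,1]^2$. Fix $N$ and put $\Delta=1/N$, $b_k=k\Delta$, and $M=N^{1/7}$. Bidder $i$ stores $x_i(k)=\log G_i(k)$ for $0\le k\le N$, with $x_i(N)=0$, and plays
\[
\beta_i(q)=\min\{b_k:G_i(k)\ge q\}.
\]
The \emph{slope floor} $(\mathcal Fx)(k)=\max_{l\ge k}\{x(l)-M(b_l-b_k)\}$ spreads concentrated bids downward until the difference quotients of $x$ are at most $M$.

\begin{algorithm}[Independent grid learning]\label{alg}
Given feasible initial strategies, set $x_i=\mathcal F\bigl((\log G_i(b_k))_k\bigr)$. In each round, with a common step $0<h\le\Delta^2$, all bidders do the following in parallel.
\begin{enumerate}
\item Put $\rho_i(k)=(x_i(k)-x_i(k-1))/\Delta$ for $k\ge1$, and $\rho_i(0)=M$.
\item Observe $A_i(k)=A_i(G(k))$ and $S_i(k)=\sum_{j\ne i}K_{ij}(G(k))\,G_j(k)\rho_j(k)$.
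\item Put $V_i(N)=0$ and, for $k<N$,
\[
V_i(k)=\varphi(G_i(k),b_k)\Bigl[A_i(k)\rho_i(k+1)-\bigl(v(G_i(k))-b_k\bigr)S_i(k)\rho_i(k)\Bigr].
\]
\item Replace $x_i$ by $\mathcal F(x_i+hV_i)$.
\end{enumerate}
\end{algorithm}

This is an upwind discretization of \eqref{eq:IG} in the variable $\log G_i$. Types move down one tick in proportion to their expected quantity $A_i$, and up one tick in proportion to their margin times its slope $S_i$. A bidder learns nothing else about her rivals. The time $t$ of a round is the sum of the preceding steps.

For $n\ge3$ we use two order conditions.
\begin{enumerate}
\item[(O1)] $\varphi(q,b)$ is weakly decreasing in $q$. In the first-price auction it suffices that $\varphi(q,b)/q$ is.
\item[(O2)] $\varphi(q,b)\,v(q)/q$ is weakly increasing in $q$.
\end{enumerate}
Euclidean learning, $\varphi=1$, satisfies (O1). It satisfies (O2) if $F(b)/b$ is weakly decreasing, for example if $F$ is concave. In the first-price auction, the rate $\varphi=q/v(q)$ satisfies both conditions for every prior.

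A profile is \emph{$\Lambda$-comparable} if $G_i\le\Lambda G_j$ for all $i,j$. Some finite $\Lambda$ works whenever all bidders bid at least a fixed positive fraction of their values. The profile of Proposition~\ref{prop:excluded} is not comparable.

\begin{theorem}[Grid learning]\label{thm:grid}
For $n=2$, allow every feasible initial profile. For $n\ge3$, assume \textup{(O1)} and allow every feasible $\Lambda$-comparable profile, where $1<\Lambda<\Lambda_0$. Here $\Lambda_0>1$ depends only on the game and $\varphi$, and $\Lambda_0=\infty$ under \textup{(O2)}.

There are $c,C>0$, depending only on the game, $\varphi$ and $\Lambda$, with the following property. Let $r$ solve \eqref{eq:front} and let $0<\varepsilon<1$. If $N$ is large enough, then for all allowed initial profiles and in every round of Algorithm~\ref{alg}:
\begin{enumerate}
\item[(a)] $|G_i(k)-G_j(k)|\le n\exp(-N^{3/7})$ whenever $G_i(k)\ge Cr(t)+\varepsilon$;
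\item[(b)] $|\beta_i(q)-\bstar(q)|\le Cr(t)+\varepsilon$ for every bidder $i$ and every type $q\le1-\varepsilon$.
\end{enumerate}
\end{theorem}

The bound in (a) is far smaller than the mesh. It therefore synchronizes the densities too, and so excludes the waves of Theorem~\ref{thm:failure}. The highest types are omitted in (b) because the upwind scheme can leave a small mass at high bids. We do not claim that the iterates have a unique continuum limit below the front.

\paragraph{Stochastic gradients.}
Now let each bidder replace $A_i(k)$ and $S_i(k)$ by her own estimates. Suppose that these are nonnegative, bounded by a constant $\bar S$, and unbiased conditionally on the past.

\begin{theorem}[Independent noise]\label{thm:noise}
Let $n=2$, or let \textup{(O1)} and \textup{(O2)} hold. Fix $0<\varepsilon<1$ and a sufficiently large $N$. Let the deterministic steps $h_m\le\Delta^2$ satisfy $\sum h_m=\infty$, $\sum h_m^2<\infty$, and $h_m\bar S(2N+v_+M)\max\varphi\le1$. Then, from every feasible initial profile, almost surely
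\[
\max_i\sup_{q\le1-\varepsilon}|\beta_i(q)-\bstar(q)|\le\varepsilon
\]
in all sufficiently late rounds.
\end{theorem}

Comparability is not needed here. On a fixed grid the floor keeps every $G_i(k)$ above $\e^{-M}$, at the price of a convergence time that depends on $N$. Appendix~\ref{app:grid} proves both theorems.

\section{Conclusion}

With a common learning rate, and under the stated conditions, self-play emerges from independent learning after a finite time at each positive type. This justifies self-play as a model, but the justification is fragile. For two bidders, arbitrarily small differences in learning rates or gradients can sustain almost zero revenue, without any memory of past play or any punishment.

Three cases remain open: unequal time-independent rates, unequal priors, and nonsmooth Euclidean learning from large initial asymmetry when $n\ge3$ and (O2) fails.

\appendix

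\section{Proofs for Section~\ref{sec:model}}\label{app:model}

Derivatives at the bid $0$ are one-sided.

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
Fix $z\in(\frac12,1)$. For $k\ge0$, assign the block of types $(z^{k+1},z^{k-1}]\cap(0,1]$ to bidder $1$ if $k$ is even and to bidder $2$ if $k$ is odd. The blocks of each bidder partition $(0,1]$. Let block $k$ bid $(\frac12-t)z^k$, and let type $0$ bid $0$. These strategies are feasible and start within $(1-z)/2$ of $\bstar(q)=q/2$.

The rival has no bid near that of block $k$, and bids less with probability $z^k$. The marginal payoff of the block is therefore $-z^k$, which is its velocity. Type $0$ has marginal payoff $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:excluded}]
The first $n-1$ bidders play the equilibrium of the auction without bidder $n$. For small $b$, bidder $n$ earns a positive multiple of $(q-b)b^{n-1}$. This has derivative zero at $b=0$ and is positive for small $b\in(0,q)$.
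\end{proof}

\section{Proof of Theorem~\ref{thm:sync}}\label{app:sync}

The functions $G_i$ are $C^1$ on $\{0\le b\le\bar b(t)\}$. Write $\varphi^i=\varphi(t,G_i,b)$ and $a_i=v(G_i)-b\ge0$.

\emph{Step 1: transport of differences.} For $i\ne j$, put
\[
B_{ij}=\varphi^ia_iK_{ij},\qquad V_{ij}=\varphi^i\Bigl(-A_i+a_i\sum_{l\ne i,j}K_{il}g_l\Bigr),
\]
so that $\partial_tG_i=-g_i(V_{ij}+B_{ij}g_j)$. The difference $d=G_1-G_j$ satisfies
\[
\partial_td+V_{1j}\,\partial_bd=g_j(V_{j1}-V_{1j})+g_1g_j(B_{j1}-B_{1j}).
\]
Exchanging the arguments $G_1$ and $G_j$ turns $V_{1j}$ into $V_{j1}$ and $B_{1j}$ into $B_{j1}$. This uses the common rate. The right side is therefore $O(|d|)$ on compact time intervals. Call a solution of $\dot b=V_{1j}$ a \emph{characteristic}. Characteristics exist by Peano's theorem. By Gr\"onwall's inequality, if $d$ vanishes at one point of a characteristic, it vanishes along it.

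Put $R=b+\theta G_1$, which increases strictly in $b$ from $R=0$. Along a characteristic $\dot G_1=-B_{1j}g_1g_j$, so
\begin{equation}\label{eq:Rdot}
\dot R=V_{1j}-\theta B_{1j}g_1g_j .
\end{equation}

\emph{Step 2: the speed at the front.} We claim that all $G_i$ agree on $Z=\{R\ge r(t)\}$. This set is empty for small $t$. Let $t_0$ be the supremum of the times up to which the claim holds, and suppose $t_0<T$. The $G_i$ always agree at $\bar b$, so by continuity the claim holds at $t_0$.

Suppose that $R(t_0,b_0)=r(t_0)$ for some $b_0$, which is then unique. At this point all $G_i$ equal some $q$, all margins equal $a=v(q)-b_0$, and all $K_{ij}$ equal some $K>0$. If $b_0<\bar b$, the densities agree, because the $G_i$ agree to the right of $b_0$. If $b_0=\bar b$, all $D_i$ agree, because the highest bids have the same velocity. By \eqref{eq:field}, either $a=0$ or the densities agree.

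In every case, with $g=g_1$, \eqref{eq:Rdot} becomes
\[
\dot R=\varphi\bigl(-A(q)+aK\,((n-2)g-\theta g^2)\bigr)\le\varphi A(q)\Bigl(-1+\frac{v_+n^2}{4\theta}\Bigr)\le-\tfrac12\varphi_-a_0q^p .
\]
Here we used $aK\le v_+qK\le v_+A(q)$. Feasibility gives $r=R\le(v_++\theta)q$. Hence $\dot R\le-2cr^p<\dot r$, for every $j$.

\emph{Step 3: continuation.} By continuity and compactness, there is $t_1>t_0$ such that $\dot R<\dot r$ at all points with $R=r$ and $t_0\le t\le t_1$. This also holds, vacuously, if no $b_0$ exists. Follow a characteristic backward from a point of $Z$ with time in $(t_0,t_1]$. It stays in $Z$, since $R-r$ has a negative derivative at each of its zeros. It ends at time $t_0$ or on $b=\bar b(t)$, and there $d=0$. By Step~1 the claim holds up to $t_1$, a contradiction.

If $q\ge r/\theta$, the bid $\beta_1(t,q)$ lies in $Z$. This proves (i).

\emph{Step 4: convergence.} Let $y=\beta_i-\bstar$, so $|y(t,q)|\le v(q)\le v_+q$ and $|y(0,\cdot)|<r(0)$. Suppose that $|y(t,q)|=r(t)$ at a first time $t$. Then $q\ge r/v_+>r/\theta$, so the strategies agree near $q$ and
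\[
D_i=-A+A'\,\frac{v-\beta_i}{\partial_q\beta_i}.
\]
If $y=r$, then $\partial_q\beta_i\ge(\bstar)'$, also when $q=1$. By \eqref{eq:rest},
\[
\partial_ty\le-\varphi\,\frac{A\,r}{v-\bstar}\le-\frac{\varphi_-a_0}{v_+}\,q^{p-1}r\le-\varphi_-a_0v_+^{-p}r^p<\dot r .
\]
At a first contact $\partial_ty\ge\dot r$, a contradiction. If $y=-r$, then $\partial_q\beta_i\le(\bstar)'$, and the same estimate applies to $-y$. \qed

\section{Proof of Theorem~\ref{thm:failure}}\label{app:failure}

Here $D_i=(v(G_i)-b)g_j-G_j$, where $\{i,j\}=\{1,2\}$. Steps 1--4 prove (a), and Step~5 proves (b).

\emph{Step 1: the limit.} Let $I(m)$ be the mean of $\e^{m\cos s}$ over a period. It increases from $1$ to $\infty$ on $[0,\infty)$. Take a smooth $m_\infty\ge0$ supported in the interior of an interval $J=[q_0,q_1]\subset(0,1)$, and put $\vartheta_\infty=I(m_\infty)^{-2}$. Let $\beta_\infty$ equal $\bstar(q)=q^{-1}\int_0^qv$ on $[0,q_0]$ and solve
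\begin{equation}\label{eq:limit}
q\,\beta_\infty'=\vartheta_\infty\,(v-\beta_\infty).
\end{equation}
The margin $v-\beta_\infty$ stays positive for $q>0$, since its derivative at a zero would be $v'>0$. So $\beta_\infty$ is smooth and feasible, with $0<\beta_\infty'\le v_+\vartheta_\infty$. Choose $m_\infty$ so that $v_+\int_0^1\vartheta_\infty\le\varepsilon$. Then $\beta_\infty\le\varepsilon$.

\emph{Step 2: a slowly rising mean strategy.} Since $\nu\beta_\infty'(0)=2$, the function
\[
y(q)=q\exp\int_0^q\frac{\nu\beta_\infty'(s)-\vartheta_\infty(s)-1}{s}\,ds
\]
is smooth on $[0,1]$. It satisfies $qy'+\vartheta_\infty y=\nu\beta_\infty'y$. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, zero near $0$, and one on $[1,\infty)$. For small $\kappa>0$ and $\tau=\kappa^2$, put
\begin{gather*}
m(t,q)=\zeta(t/\tau)\,m_\infty(q),\qquad \vartheta=I(m)^{-2},\qquad \omega=(\vartheta-\vartheta_\infty)\,\frac{v-\beta_\infty}{\beta_\infty'}\ge0,\\
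\bar\beta=\beta_\infty-\kappa\e^{-\nu t}y-\int_t^\infty\omega(s,\cdot)\,ds,\qquad
W=-q+\vartheta\,\frac{v-\bar\beta}{\partial_q\bar\beta}.
\end{gather*}
For small $\kappa$ the strategy $\bar\beta$ is feasible, its slope is bounded below by a positive constant, and $\partial_t\bar\beta=\kappa\nu\e^{-\nu t}y+\omega$.

If $t\ge\tau$ or $q\notin\operatorname{supp}m_\infty$, then $\omega$ and its integral vanish. In this case \eqref{eq:limit} and the equation for $y$ give
\[
W=\frac{\kappa\e^{-\nu t}(qy'+\vartheta_\infty y)}{\partial_q\bar\beta}=\frac{\beta_\infty'}{\partial_q\bar\beta}\,\partial_t\bar\beta .
\]
On $[0,\tau]\times J$, the integral and its $q$-derivative are $O(\kappa^2)$. Splitting $\vartheta=\vartheta_\infty+(\vartheta-\vartheta_\infty)$ then gives $W=(1+O(\kappa))\,\partial_t\bar\beta+O(\kappa^2)$, while $\partial_t\bar\beta$ is at least a positive constant times $\kappa$. Altogether
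\begin{equation}\label{eq:mean}
\partial_t\bar\beta=\ell\,W,\qquad \ell\text{ smooth},\qquad \ell=1+O(\kappa\e^{-\nu t}).
\end{equation}
Fix $\kappa$ so that $|\ell-1|\le\frac12\eta\e^{-\nu t}$. For $q\in J$, the function $W$ is at least a positive constant times $\e^{-\nu t}$.

\emph{Step 3: the wave.} Let $\bar G(t,\cdot)$ be the inverse of $\bar\beta(t,\cdot)$, and put $\bar g=\partial_b\bar G$ and $a=v(\bar G)-b$. Regard $m,\vartheta,\ell,W$ as functions of $(t,b)$ through $q=\bar G$. Then
\[
W=a\vartheta\bar g-\bar G,\qquad \partial_t\bar G=-\ell\bar gW .
\]
We work on the strip $\Sigma=\{t\ge0,\ \bar G\in J\}$. There all these functions have bounded derivatives of each order, and $a$ and $\bar g$ are bounded below by positive constants.

Along the curves $\dot b=-\ell\bar G$, the type $\bar G$ changes at the rate $\partial_t\bar G-\ell\bar G\bar g$, which lies between two negative constants. Let $T(t,b)$ be the time at which the curve through $(t,b)$ reaches type $q_0$. Then $T-t$ is nonnegative and bounded. By smooth dependence on initial data over bounded times, the derivatives of $T$ are bounded and $\partial_bT$ lies between two positive constants. Also $\partial_tT=\ell\bar G\,\partial_bT$. For a large parameter $L$, put
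\[
\Theta=\e^{L(T+1)},\qquad \delta=1/\partial_b\Theta\le C\e^{-L(t+1)} .
\]

Write $X=\cO(Y)$ if $|X|\le CL^C\e^{Ct}Y$ with $C$ independent of $L$, $t$ and $b$. Then $1/W=\cO(1)$, and the derivatives of $\delta$ are $\cO(\delta)$. By taking $L$ large, any $\cO(\delta)$ term can be made smaller than any prescribed positive multiple of $\e^{-\nu t}$. Define
\[
\gamma_1=\frac{\bar g\,\e^{m\cos\Theta}}{I(m)},\qquad \gamma_2=\frac{\bar g\,\e^{-m\cos\Theta}}{I(m)},\qquad\text{so that}\qquad\gamma_1\gamma_2=\vartheta\bar g^2 .
\]
As a function of $\Theta$, $\gamma_i-\bar g$ has mean zero. Let $Y_i(t,b,\Theta)$ be its periodic primitive that vanishes at $\Theta=0$, and put $G_i^0=\bar G+\delta Y_i$. With $P_i=a\gamma_j-\bar G$, the chain rule gives
\begin{equation}\label{eq:wave}
\begin{aligned}
\partial_bG_i^0&=\gamma_i+\cO(\delta),\\
\partial_tG_i^0&=\partial_t\bar G+\ell\bar G(\gamma_i-\bar g)+\cO(\delta)=-\ell\gamma_iP_i+\cO(\delta).
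\end{aligned}
\end{equation}
Hence $D_i[G^0]=P_i+\cO(\delta)$, and the residual
\[
Z_i=-\frac{\partial_tG_i^0}{\ell\,\partial_bG_i^0}-D_i[G^0]
\]
is $\cO(\delta)$. It is a smooth function of $(t,b,\Theta,\delta,\partial_t\delta,\partial_b\delta)$, periodic in $\Theta$, that vanishes when the last three arguments do. Its first derivatives in $(t,b)$ are therefore $\cO(1)$.

\emph{Step 4: exact correction.} If $\cos\Theta\le0$ or $m=0$, then $\gamma_2\ge\bar g/I(m)\ge\vartheta\bar g$, so $P_1\ge W$. Likewise $P_2\ge W$ if $\cos\Theta\ge0$ or $m=0$. Let $\chi$ be smooth, equal to one on $(-\infty,\frac13]$ and to zero on $[\frac23,\infty)$, and put $\chi_i=\chi(P_i/W)$. Then
\[
\operatorname{supp}\chi_1\subset\{m>0,\ \cos\Theta>0\},\qquad
\operatorname{supp}\chi_2\subset\{m>0,\ \cos\Theta<0\}.
\]
These supports are disjoint, and the first derivatives of $\chi_i$ are $\cO(1/\delta)$.

At a fixed time, consider an interval of bids $\{|\Theta-2\pi k|<\pi/2\}$ that meets $\{m>0\}$. On it $\delta$ varies by a bounded factor, and its length is $O(\delta)$. For large $L$ it lies inside $\Sigma$. On this interval solve the linear equation
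\[
\bigl(v(G_1^0)-b\bigr)\,\partial_be_2-e_2=Z_1,\qquad e_2=0\text{ where }\Theta=2\pi k .
\]
Then $e_2=\cO(\delta^2)$ and $\partial_be_2=\cO(\delta)$. The derivative $\partial_te_2$ solves the same equation with a right side $\cO(1)$. Its value at $\Theta=2\pi k$ is $\ell\bar G\,\partial_be_2=\cO(\delta)$. Hence $\partial_te_2=\cO(\delta)$.

Define $e_1$ in the same way on the intervals where $\cos\Theta<0$, with the bidders exchanged. Put
\[
G_1=G_1^0+\chi_2e_1,\qquad G_2=G_2^0+\chi_1e_2 .
\]
The added terms are smooth and have first derivatives $\cO(\delta)$, so \eqref{eq:wave} holds for $G_i$ too. Near the lateral boundary of $\Sigma$ we have $G_i=\bar G$, and we extend $G_i$ by $\bar G$. For large $L$, the inverses $\beta_i$ are smooth feasible strategies with positive slope and a common highest bid. They coincide at $t=0$, where $m=0$, and they converge uniformly to $\beta_\infty$.

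It remains to define the rates. The velocity of bidder $1$ is $-\partial_tG_1/\partial_bG_1$.
\begin{itemize}
\item On $\Sigma\cap\{P_1<W/3\}$ we have $G_1=G_1^0$ and $G_2=G_2^0+e_2$. So $D_1[G]=D_1[G^0]+Z_1$, and the velocity is exactly $\ell D_1[G]$. Put $\varphi_1=\ell$.
\item On $\Sigma\cap\{P_1>W/4\}$ the velocity is $\ell P_1+\cO(\delta)$, and $D_1[G]=P_1+\cO(\delta)>0$. Let $\varphi_1$ be their ratio, which is $\ell+\cO(\delta)$.
\item Where $\bar G\notin\operatorname{supp}m_\infty$, we have $G_1=G_2=\bar G$ and $D_1=W$. Put $\varphi_1=\ell$, in accordance with \eqref{eq:mean}.
\end{itemize}
The definitions agree on overlaps, so $\varphi_1$ is smooth. Express it as a function of $(t,q)$ through $b=\beta_1(t,q)$, and define $\varphi_2$ symmetrically. Then \eqref{eq:IG} holds exactly, and $|\varphi_i-1|\le\eta\e^{-\nu t}$ for large $L$.

\emph{Step 5: gradient errors.} Keep $m=\zeta(t/\tau)m_\infty$, now with $\tau$ large. Let $\bar\beta(t,\cdot)$ solve \eqref{eq:limit} with $\vartheta(t,\cdot)$ in place of $\vartheta_\infty$. It equals $\bstar$ at $t=0$ and $\beta_\infty$ for $t\ge\tau$. Moreover $W=0$ and $\partial_t\bar\beta=O(1/\tau)$.

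Construct $G_i^0$ as in Step~3 with $\ell=1$. For large $\tau$ the type still decreases along the curves used there. The second line of \eqref{eq:wave} becomes
\[
\partial_tG_i^0=\partial_t\bar G-\gamma_iP_i+\cO(\delta).
\]
Let $\beta_i$ be the inverse of $G_i^0$, extended by $\bar\beta$ outside the strip, and put $\xi_i=\partial_t\beta_i-D_i$. The $\gamma_i$ are bounded below independently of $\tau$, so $\xi_i=O(1/\tau)\mathbf 1_{t\le\tau}+\cO(\delta)$. Choose $\tau$ and then $L$ large. \qed

\section{Proofs for Section~\ref{sec:grid}}\label{app:grid}

\paragraph{Notation.}
Fix a horizon $T$ and $\varepsilon\in(0,1)$. The symbols $O$ and $o$ refer to $N\to\infty$. They may depend on $T$ and $\varepsilon$, but they are uniform over states, levels $k$, steps, and rounds with $t\le T$. Put $\lambda=M^3$. Then $M^2/\lambda\to0$ and $\lambda M^3\Delta\to0$.

At a level $k<N$, write $\rho_i=\rho_i(k)$, $\rho_i^+=\rho_i(k+1)$, and
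\[
\alpha_i=\varphi(G_i,b_k)A_i,\qquad \kappa_{ij}=\varphi(G_i,b_k)\bigl(v(G_i)-b_k\bigr)K_{ij}G_j,\qquad U_i=\sum_{j\ne i}\kappa_{ij}\rho_j .
\]
Thus $V_i=\alpha_i\rho_i^+-\rho_iU_i$. A bar denotes the average over the bidders $j\ne1$. By \eqref{eq:facts},
\begin{equation}\label{eq:U}
U_1\le(n-1)\,v_+G_1\,\alpha_1\bar\rho .
\end{equation}

A state is \emph{admissible} if $x_i(N)=0$, $0\le\rho_i\le M$, and $G_i(k)\ge F(b_k)$. The initial state is admissible, and for large $N$ so are all later states. Indeed, let $\tilde x=x+hV$. Then
\[
\tilde x_i(k+1)-\tilde x_i(k)\ge\rho_i(k+1)\bigl(\Delta-O(hM)\bigr)\ge0 .
\]
The step lowers $x_i(k)$ by at most $O(hM^2)$ times $v(G_i)-b_k\le v_+\bigl(x_i(k)-\log F(b_k)\bigr)$, so the lower bound persists. The floor preserves both properties and restores $\rho_i\le M$.

Choose $L\ge0$ such that $\e^{Lq}\varphi(q,b)v(q)/q$ is weakly increasing in $q$ for every $b$. This is possible because $\varphi$ and $v(q)/q$ are positive and Lipschitz. Under (O2) take $L=0$.

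\begin{lemma}[Order]\label{lem:order}
Let $n\ge3$ and assume \textup{(O1)}. Let $G\in(0,1]^n$ satisfy $G_1=\max_jG_j$ and $\min_jG_j\ge F(b_k)$. Then $\alpha_1\le\alpha_j$ for all $j$, and for all $\rho\ge0$,
\[
\sum_{j\ne1}\rho_jU_j\le\e^{L(G_1-\min_jG_j)}\bigl(\rho_1+(n-2)\bar\rho\bigr)U_1 .
\]
\end{lemma}

\begin{proof}
We have $A_1\le A_j$, so $\alpha_1\le\alpha_j$ if $\varphi$ decreases in $q$. In the first-price auction $\alpha_i=P\varphi(G_i,b_k)/G_i$ with $P=\prod_lG_l$, so the weaker form of (O1) suffices.

Let $e_m$ denote the elementary symmetric polynomials. Counting the bidders other than $i,j$ who bid higher gives
\[
\kappa_{ij}=P\,\frac{\varphi(G_i,b_k)v(G_i)}{G_i}\Bigl(1-\frac{b_k}{v(G_i)}\Bigr)E_{ij},\qquad
E_{ij}=\sum_{m=0}^{n-2}(w_{m+1}-w_{m+2})\,e_m\Bigl(\bigl(\tfrac{1-G_l}{G_l}\bigr)_{l\ne i,j}\Bigr).
\]
The matrix $E$ is symmetric. Bidder $1$ has the smallest ratio $(1-G_l)/G_l$, so $E_{jl}\le\min\{E_{1j},E_{1l}\}$ for distinct $j,l\ne1$. With $Q=\e^{L(G_1-\min_jG_j)}$, it follows that
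\[
\kappa_{j1}\le Q\,\kappa_{1j},\qquad \kappa_{jl}\le Q\min\{\kappa_{1j},\kappa_{1l}\}.
\]
For every $S\subset\{2,\dots,n\}$, the Cauchy--Schwarz inequality gives
\[
\sum_{j,l\in S,\ j\ne l}\rho_j\rho_l\le\frac{n-2}{n-1}\Bigl(\sum_{j\in S}\rho_j\Bigr)^2\le(n-2)\bar\rho\sum_{j\in S}\rho_j .
\]
Apply this to $S=\{j:\kappa_{1j}>z\}$ and integrate over $z>0$. This yields
\[
\sum_{j,l\ne1,\ j\ne l}\min\{\kappa_{1j},\kappa_{1l}\}\rho_j\rho_l\le(n-2)\bar\rho\,U_1 .
\]
The remaining terms satisfy $\sum_{j\ne1}\kappa_{j1}\rho_j\rho_1\le Q\rho_1U_1$.
\end{proof}

We measure asymmetry and position by
\[
d_i=x_i-\frac1{n-1}\sum_{j\ne i}x_j,\qquad R_i=b_k+\theta G_i\le1+\theta .
\]
For $n\ge3$, put $L_1=4n^2L\e^L/\theta$ and $H=\e^{L_1(1+\theta)}\log\Lambda$. Define $\Lambda_0$ as the supremum of the $\Lambda$ for which
\begin{equation}\label{eq:small}
4L_1(1+\theta)H\le1 .
\end{equation}
Thus $\Lambda_0=\infty$ if $L=0$. Set
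\[
\begin{array}{lll}
u_0=1,&\Psi(u)=\e^{\lambda(u_0-u)}&\text{if }n=2,\\[1mm]
u_0=2H,&\Psi(u)=\lambda^{-1}\log\bigl(1+\e^{\lambda(u_0-u)}\bigr)&\text{if }n\ge3 .
\end{array}
\]
Let $r$ solve \eqref{eq:front} with $c=\frac14\varphi_-a_0(v_++\theta)^{-p}\e^{-p(n-1)u_0}$. The barriers are
\[
\psi_0(R)=H\e^{-L_1R}\quad(n\ge3),\qquad \psi_1(t,R)=\Psi\bigl(\log(R/r(t))\bigr).
\]

\begin{lemma}[Synchronization]\label{lem:sync}
Start from an admissible state. If $n\ge3$, assume \textup{(O1)}, \eqref{eq:small}, and $d_i\le\psi_0(R_i)$ for all $i,k$. For large $N$ the last bound then persists in all rounds. For every $n$ and large $N$, we have $d_i\le\psi_1(t,R_i)$ in all rounds with $t\le T$.
\end{lemma}

\begin{proof}
\emph{Idea.} Near a contact with a barrier, the bounds at the adjacent levels constrain the slopes. The downward motion of bids then pulls $d_i$ below the barrier, and Lemma~\ref{lem:order} shows that the upward motion cancels at most half of this effect.

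Initially $R_i<r(0)$. So $\psi_1\ge2H$ if $n\ge3$, and $\psi_1\ge\e^\lambda\ge M\ge d_i$ if $n=2$. We argue by induction over the rounds, first for $\psi=\psi_0$ and then for $\psi=\psi_1$.

\emph{Step 1: the floor preserves the bound.} Choose $l\ge k$ with $(\mathcal F\tilde x_1)(k)=\tilde x_1(l)-M(b_l-b_k)$. Every other bidder has $(\mathcal F\tilde x_j)(k)\ge\tilde x_j(l)-M(b_l-b_k)$. After the floor, $d_1(k)$ and $R_1(k)$ are therefore at most the values of $d_1(l)$ and $R_1(l)$ before it. Since $\psi$ decreases in $R$, it suffices to prove the bound for $\tilde x$. By symmetry consider bidder $1$, at a level $k<N$. Put
\[
q=G_1,\qquad f=\psi-d_1\ge0,\qquad s=-\partial_R\psi\ge0,\qquad\sigma=s\theta q,
\]
with $\psi$ evaluated at $(t,R_1)$.

\emph{Step 2: slope inequalities.} One step changes $\log(R_1/r)$ by $O(hM^2)$. If $n\ge3$ and $\psi=\psi_1>2H$, the new barrier exceeds $H$, and the bound for $\psi_0$ suffices. If $n=2$ and $\psi_1>2M$, the new barrier exceeds $M+1$, which bounds the new $d_1$. Exclude these cases. Then $R_1\ge r(t)$ when $\psi=\psi_1$.

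For either barrier, the second derivatives of $\psi$ are now $O(\lambda s)$ within distance $O(M\Delta)$ of $(t,R_1)$. Expanding the induction hypothesis at the levels $k+1$ and $k-1$ gives
\begin{equation}\label{eq:slopes}
(1+\sigma)\rho_1^+\le\bar\rho^{\,+}-s+E,\qquad \bar\rho\le(1+\sigma)\rho_1+s+E,
\end{equation}
where $0\le E=f/\Delta+O(s\lambda M^2\Delta)$. The second inequality is trivial at $k=0$, where all $\rho_i=M$. Note that $ME=Mf/\Delta+o(s)$.

If $n=2$ and $\psi_1\ge1$, then $s\ge\lambda/(1+\theta)$, and the first inequality gives $f\ge s\Delta/2$. One step changes $d_1-\psi$ by only $O(hM^2s)$, so the bound persists. From now on we may assume $\psi\le u_0$.

\emph{Step 3: the spread.} Let bidder $j$ have the largest $x_j$ at level $k$. Then $R_j\ge R_1$, so $d_j\le\psi$. Since $d_j-d_1=\frac n{n-1}(x_j-x_1)$,
\begin{equation}\label{eq:spread}
\max_ix_i-x_1\le f,\qquad \max_ix_i-\min_ix_i\le(n-1)\psi .
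\end{equation}
In particular, all $G_i\ge q\e^{-(n-1)u_0}$. With $R_1\le(v_++\theta)q$ and \eqref{eq:facts}, this gives $\alpha_1\ge4cR_1^p$. Hence
\[
-\partial_t\psi_1=c\,sR_1r^{p-1}\le s\alpha_1/4,
\]
and $\partial_t\psi_0=0$. After the gradient step, $d_1-\psi$ is therefore at most
\begin{equation}\label{eq:step}
-f+h\Bigl((1+\sigma)V_1-\bar V+\tfrac14s\alpha_1+o(s\alpha_1)\Bigr).
\end{equation}
For $\psi_0$ the Taylor remainder is $O(sh^2V_1^2)$, and $V_1=O(M^2\alpha_1)$ by \eqref{eq:U}. For $\psi_1$ it is $O(s\lambda h^2M^4)$, and $\alpha_1\ge4c\,r(T)^p$. Both remainders are $o(hs\alpha_1)$.

It remains to show that
\begin{equation}\label{eq:goal}
(1+\sigma)V_1-\bar V\le-\tfrac12s\alpha_1+o(s\alpha_1)+O(Mf/\Delta).
\end{equation}
Since $hM/\Delta\to0$, this makes \eqref{eq:step} nonpositive.

\emph{Step 4: two bidders.} By symmetry, Lipschitz continuity and \eqref{eq:spread}, both $\alpha_1-\alpha_2$ and $\kappa_{12}-\kappa_{21}$ are $O(\psi)=O(s/\lambda)$. Hence
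\[
(1+\sigma)V_1-V_2\le\alpha_1\bigl((1+\sigma)\rho_1^+-\rho_2^+\bigr)+O(M^2s/\lambda),
\]
and \eqref{eq:slopes} gives \eqref{eq:goal}.

\emph{Step 5: more bidders.} We first check that
\begin{equation}\label{eq:tilt}
\sigma\le1,\qquad s\ge L_1\psi .
\end{equation}
For $\psi_0$ we have $s=L_1\psi$, and \eqref{eq:small} gives $\sigma\le1$. For $\psi_1$ we have $s=|\Psi'|/R_1$ with $|\Psi'|\le1$, so $\sigma\le1$. The formula for $\Psi$ gives $|\Psi'|\ge\frac12\min\{1,\lambda\Psi\}$. Together with $\Psi\le2H$ and \eqref{eq:small}, this yields $s\ge L_1\psi$ for large $N$.

Put $\mu=(n-1)L\e^Lq\psi$. Then $\mu\le\sigma/(4n)$ by \eqref{eq:tilt}. Raising $G_1$ to $\max_iG_i$ changes every coefficient $\alpha_i,\kappa_{ij}$ by $O(f)$, by \eqref{eq:spread}. At the raised vector, the exponential factor in Lemma~\ref{lem:order} is at most $1+\mu+O(f)$. The lemma therefore gives
\begin{align*}
(1+\sigma)V_1-\bar V\le{}&\alpha_1\bigl((1+\sigma)\rho_1^+-\bar\rho^{\,+}\bigr)+O(M^2f)\\
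&+\frac{U_1}{n-1}\Bigl[(1+\mu)\bigl(\rho_1+(n-2)\bar\rho\bigr)-(n-1)(1+\sigma)\rho_1\Bigr].
\end{align*}
By \eqref{eq:slopes}, the first term is at most $\alpha_1(E-s)$, and the square bracket is at most
\[
(2n\mu-\sigma)\rho_1+2n(s+E)\le s\bigl(2n-\tfrac12\theta q\rho_1\bigr)+2nE .
\]
The first summand on the right is positive only if $\theta q\rho_1<4n$. In that case \eqref{eq:slopes} gives $\theta q\bar\rho\le9n+\theta qE$. By \eqref{eq:U} and $sq\le1/\theta$, the summand then contributes at most
\[
2ns\,v_+\alpha_1\bigl(9n/\theta+qE\bigr)=\tfrac12s\alpha_1+O(\alpha_1E).
\]
The summand $2nE$ contributes $O(M\alpha_1E)$. This proves \eqref{eq:goal}.
\end{proof}

Put $C_1=\e^{u_0+1}/\theta$. Since $\Psi(u_0+1)\le\e^{-\lambda}$, Lemma~\ref{lem:sync}, applied to the bidder with the largest $x_j(k)$, implies
\begin{equation}\label{eq:synced}
G_i(k)\ge C_1r(t)\text{ for some }i\quad\Longrightarrow\quad\max_jx_j(k)-\min_jx_j(k)\le n\e^{-\lambda}.
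\end{equation}
Let $e(t)=C_0r(t)$ with $C_0=\max\{1,4v_+C_1\}$. Then $e(0)\ge1$ and $0\le-\dot e\le ce^p$. We use two shifted equilibria.
\begin{itemize}
\item Extend $\bstar$ beyond $q=1$ by its tangent, and let $\Gamma^+(t,\cdot)$ be the inverse of $\bstar-e(t)$.
\item Let $\zeta$ be smooth and weakly increasing, with $\zeta=0$ on $[0,1-\varepsilon]$ and $\zeta(1)=1$. Let $\Gamma^-(t,\cdot)$ be the inverse of $\bstar+\zeta+e(t)$, with $\Gamma^-=0$ for $b\le e(t)$.
\end{itemize}

\begin{lemma}[Equilibrium barriers]\label{lem:barriers}
Under the hypotheses of Lemma~\ref{lem:sync} and for large $N$, all rounds with $t\le T$ satisfy $\Gamma^-(t,b_k)\le G_i(k)\le\Gamma^+(t,b_k)$.
\end{lemma}

\begin{proof}
The bounds hold at $t=0$ and at $k=N$. The floor preserves them, because it only raises $x_i$ and $\partial_b\log\Gamma^+\le M$ for large $N$. Consider a gradient step, and put $q=\Gamma^\pm(t+h,b_k)$ and $e=e(t+h)$.

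The lower bound is automatic if $q\le F(b_k)$, and the upper bound if $q\ge1$. Otherwise, in both cases, $v(q)>b_k$ and $q\ge e/v_+$. Near such points $X=\log\Gamma^\pm$ has uniformly continuous first derivatives. Its slope $\rho=\partial_bX$ lies between two positive constants, and $\partial_tX=\pm\rho\dot e$.

One step changes $x_i-X$ by $O(hM^2)=o(\Delta^{3/2})$. So we may assume $|x_i(k)-X(t,b_k)|\le\Delta^{3/2}$. Then \eqref{eq:synced} applies at level $k$, and at level $k-1$ if $k\ge1$. With the coefficients evaluated at $(q,b_k)$, it gives
\[
V_i=\varphi\bigl[A\rho_i^+-(v-b_k)\,qA'\rho_i^2\bigr]+o(1).
\]
For $\Gamma^+$, the bounds at the adjacent levels give $\rho_i^+\le\rho+o(1)$ and $\rho_i\ge\rho-o(1)$. The latter also holds at $k=0$. Using $q\rho=1/(\bstar)'$ and \eqref{eq:rest},
\[
V_i\le-\rho\,\frac{\varphi Ae}{v-\bstar}+o(1).
\]
For $\Gamma^-$, we have $k\ge1$, the slope inequalities are reversed, $q\rho\le1/(\bstar)'$, and $0<v-b_k\le v-\bstar-e$. Hence
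\[
V_i\ge\rho\,\frac{\varphi Ae}{v-\bstar}-o(1).
\]
Since $q\ge e/v_+$, we have $\varphi Ae/(v-\bstar)\ge\varphi_-a_0v_+^{-p}e^p\ge2ce^p$. This exceeds $|\dot e|$ by at least $c\,e(T)^p$. For large $N$ the step therefore preserves both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
For $n\ge3$, comparability gives $d_i\le\log\Lambda\le\psi_0$ at all levels where the initial $G_i$ are positive. By Step~1 of Lemma~\ref{lem:sync}, the bound holds at all levels after the initial floor.

Put $C=\max\{C_0,C_1\}$. Neither $c$ nor $C$ depends on $T$ or $\varepsilon$. Choose $T\ge1$ with $Cr(T-1)\le\varepsilon/2$. For $t\le T$, part (a) follows from \eqref{eq:synced}, since $\lambda=N^{3/7}$. For $q\le1-\varepsilon$, Lemma~\ref{lem:barriers} gives
\[
\bstar(q)-e(t)\le\beta_i(q)\le\bstar(q)+e(t)+\Delta ,
\]
which proves (b) once $\Delta\le\varepsilon/2$. For $t>T$, restart at a round whose time lies in $[t-T,t-T+1]$. Its state satisfies the hypotheses of Lemma~\ref{lem:sync}, so the same estimates apply with $Cr\le\varepsilon/2$.
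\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
\emph{Step 1: exact iterates from arbitrary states.} Let $n\ge3$, so that $L=0$. Consider
\[
\psi_2(t,R)=\e^{-c't}(M+2-R/\theta).
\]
It dominates $d_i$ at $t=0$ for every admissible state, and it has $s=\e^{-c't}/\theta$ and $\sigma\le1$. Admissibility gives $\alpha_1\ge\varphi_-a_0\e^{-pM}$. So $-\partial_t\psi_2\le s\alpha_1/4$ for $c'=\varphi_-a_0\e^{-pM}/(4\theta(M+2))$.

Step~1 of Lemma~\ref{lem:sync} and the estimates \eqref{eq:slopes}--\eqref{eq:goal} now hold for $\psi_2$, with $\mu=0$. The restriction $\psi\le u_0$ was used there only to bound $\alpha_1$ and $\mu$. Hence $d_i\le\psi_2$ in all rounds. After a time that depends only on $N$, the hypotheses of Lemma~\ref{lem:sync} hold with $\Lambda=2$.

For $n=2$ they hold from the start. In both cases, the proof of Theorem~\ref{thm:grid} provides a time $T_N$ with the following property. From every admissible state, the exact iterates are within $\varepsilon/2$ of $\bstar$ on $[0,1-\varepsilon/2]$ at all times $t\ge T_N$.

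\emph{Step 2: noise.} The step condition keeps the noisy states admissible, by the argument at the start of this appendix. The noisy increment is $h_m(V(x^m)+\xi^m)$ with bounded martingale differences $\xi^m$. The series $\sum h_m\xi^m$ is an $L^2$-bounded martingale, so it converges almost surely.

Compare the noisy and the exact iterates from the same state in round $m_0$, with the same steps. For either sequence, let $Y^m(k)$ be $x_i^{m_0}(k)$ plus the sum of the increments before round $m$. The floor obeys $(\mathcal Fx)(k)=\max\{x(k),(\mathcal Fx)(k+1)-M\Delta\}$. By induction on $m$,
\[
x_i^m(k)=Y^m(k)+\max_{m_0\le j\le m}\bigl(x_i^j(k+1)-M\Delta-Y^j(k)\bigr)_+ .
\]
Downward induction on $k$ bounds the running maximal distance between the two sequences $x$ by $2N$ times that between the two sequences $Y$. The field $V$ is Lipschitz on admissible states. By the discrete Gr\"onwall inequality, the distance over a time window of length $T_N+1$ is at most a constant times
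\[
\sup_{m\ge m_0}\Bigl\|\sum_{j=m_0}^mh_j\xi^j\Bigr\|_\infty ,
\]
which tends to zero almost surely as $m_0\to\infty$.

Every late round lies between $T_N$ and $T_N+1$ after some late round $m_0$. Its thresholds $G_i(k)$ are thus within some $\delta\to0$ of those of an exact iterate $\hat\beta_i$ to which Step~1 applies. Then $\hat\beta_i((q-\delta)_+)\le\beta_i(q)\le\hat\beta_i(q+\delta)$, and the uniform continuity of $\bstar$ completes the proof.
\end{proof}

\end{document}
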